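\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\fk}{\Bbbk}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BP}[1]{BP^{(\!(#1)\!)}}
\newcommand{\MU}[1]{MU^{(\!(#1)\!)}}

\title{Invertible $K(h)$-Local $E$-Modules in $C_{2^n}$-Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a Morava $E$-theory of height $h$ at the prime $2$. We compute the Picard group of $K(h)$-local $E^{hF}$-modules for every finite subgroup $F$ of the Morava stabilizer group that does not contain $Q_8$. If $h\not\equiv 2 \bmod 4$, this is every finite subgroup. The Picard group is generated by representation spheres, and for $F=C_{2^n}$ it is
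$\Z/2^{h+n+1}\oplus\Z/2^{h/2}\oplus\Z/2^{h/4}\oplus\dots\oplus\Z/2^{h/2^{n-1}}$.
In particular, the known period $2^{h+n+1}$ of $E^{hC_{2^n}}$ is optimal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The higher real $K$-theories are the homotopy fixed points $E^{hF}$ of Morava $E$-theory under finite subgroups $F$ of the Morava stabilizer group. The Picard group $\Pic(E^{hF})$ of $K(h)$-local $E^{hF}$-modules records the periodicity of $E^{hF}$, and it contains the shifts that occur in duality theorems for these spectra.

Computations of this group have mostly relied on the descent spectral sequence of Mathew--Stojanoska \cite{MS}. Heard--Mathew--Stojanoska \cite{HMS} showed that it is cyclic at height $p-1$. At the prime $2$, Heard--Li--Shi \cite{HLS} proved that $\Pic(E^{hC_2})\cong\Z/2^{h+2}$ at every height. Beaudry--Bobkova--Hill--Stojanoska \cite{BBHS} found a non-cyclic example: at height $2$,
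\[\Pic(E^{hC_4})\cong\Z/32\oplus\Z/2.\]
These arguments take a fully computed homotopy fixed point spectral sequence as input. For $2$-groups larger than $C_2$, such input is available only at small heights.

At arbitrary height, the closest result is due to Duan--Hill--Li--Liu--Shi--Wang--Xu \cite{DHL}. It concerns the homomorphism
\[J\colon RO(F)\to\Pic(E^{hF}),\qquad V\mapsto (S^V\wedge E)^{hF}.\]
They prove that $E^{hC_{2^n}}$ is $2^{h+n+1}$-periodic and that the image of $J$ is a quotient of an explicit finite group. This neither determines the image nor bounds the Picard group. Our main result does both.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a formal group of height $h$ over $\fk=\overline{\F}_2$, with Morava $E$-theory $E$ and stabilizer group $\G$. Let $F\subseteq\G$ be a finite subgroup that does not contain $Q_8$, of order $2^nr$ with $r$ odd. Then $J$ is surjective. If $n\geq1$, then
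\[\Pic(E^{hF})\cong\Z/(2^{h+n+1}r)\oplus\Z/2^{h/2}\oplus\Z/2^{h/4}\oplus\dots\oplus\Z/2^{h/2^{n-1}},\]
where there are $n$ summands and the first is generated by $\Sigma E^{hF}$. If $n=0$, the group is $\Z/2r$.
\end{thm}

For example, at height $4$ we obtain
\[\Pic(E^{hC_4})\cong\Z/128\oplus\Z/4,\qquad \Pic(E^{hC_8})\cong\Z/256\oplus\Z/4\oplus\Z/2.\]
For $F=C_{2^n}$, the order of the Picard group is smaller by a factor of $2^{n(n-1)/2}$ than the bound on the image of $J$ in \cite[Theorem C]{DHL}.

\begin{cor}
For $F$ as above and $n\geq 1$, there is an equivalence of modules $\Sigma^dE^{hF}\simeq E^{hF}$ if and only if $2^{h+n+1}r$ divides $d$.
\end{cor}

For $C_4$ we also give generators and the Mackey functor structure. Let $\sigma$ be the sign representation and $\lambda$ the rotation by $\pi/2$. The case $m=1$ of the next statement is the main theorem of \cite{BBHS}.

\begin{thm}\label{thm:C4}
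Let $h=2m$. Then
\[\Pic(E^{hC_4})\cong\Z/2^{h+3}\{J(1)\}\oplus\Z/2^m\{J(2^{m+2}-1+\sigma)\},\]
and the kernel of $J$ is generated by
\[1+\sigma+\lambda,\qquad 2^{m+1}(1-\sigma),\qquad 2^h(2-\lambda)+2^m(1-\sigma).\]
The restriction to and the transfer from $\Pic(E^{hC_2})\cong\Z/2^{h+2}\{J(1)\}$ are
\[\res_2^4=\begin{bmatrix}1&2^{m+2}\end{bmatrix},\qquad \tr_2^4=\begin{bmatrix}2-2^{m+2}\\1\end{bmatrix}.\]
\end{thm}

For odd $m$ and finite residue field, Moreno Del Angel \cite{Mo} identifies the $C_4$-equivariant dual of $E$ with $\Sigma^{-V}E$, where $V=2m^2(1+\sigma)$. He asks whether $V$ can be replaced by an integer. By Theorem~\ref{thm:C4}, $J(V)$ is a multiple of $J(1)$ only if $2^m$ divides $2m^2$. So for odd $m\geq3$ there is no such equivalence of $E$-modules.

We do not compute any homotopy fixed point spectral sequence for $E$. Instead, we pass from $C_{2^{n-1}}$ to $C_{2^n}$ by iterating the $C_2$-Tate construction, as in Nikolaus--Scholze \cite{NS}, on the Whitehead tower of $E$. This is a Borel version of the localized slice spectral sequence of \cite{HHR,MSZ}. Each step yields a spectral sequence as simple as the one for $C_2$. The obstructions to trivializing an invertible module then satisfy an equation $c^2=tc$ in an integral domain, analogous to the unstable differential of \cite{MS}, and both solutions come from representation spheres. This gives the order of the Picard group. The group extensions reduce to a single relation. We prove it using the fact that a certain quotient of the dual Steenrod algebra, studied in \cite{BHLSZ,CH}, has odd dimension.

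\begin{rem}
Two questions remain open. We do not treat subgroups containing $Q_8$, which exist only when $h\equiv2\bmod4$. For $n\geq3$ we determine the isomorphism type of the Picard group and the index of $\ker J$, but not a full list of generators of $\ker J$.
\end{rem}

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the results we use from the literature. In Section~\ref{sec:J} we deduce the theorems from two propositions. Section~\ref{sec:alg} contains the algebra and Section~\ref{sec:tate} the Tate spectral sequences. The two propositions are proved in Sections~\ref{sec:kernel} and~\ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant homotopy theory}
Everything is $2$-local. Let $\Pic_F(E)$ be the Picard group of $K(h)$-local $E$-modules in Borel $F$-spectra. By Galois descent, $\Pic_F(E)\cong\Pic(E^{hF})$. These groups form a Mackey functor whose transfers are norms, and $J$ takes restriction and induction to $\res$ and $\tr$ \cite[\S3]{BBHS}. Also $\Pic_e(E)=\Z/2\{\Sigma E\}$ \cite{BR}. We write Picard groups additively and abbreviate $J(V)$ to $V$, so that $1$ denotes $\Sigma E$.

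For a bounded below spectrum $X$ with an action of $C_{2^k}$, we have
\begin{equation}\label{eq:orbit}
X^{tC_{2^k}}\simeq (X^{tC_2})^{h(C_{2^k}/C_2)}
\end{equation}
by \cite[Lemma II.4.1]{NS}. We write $\widehat H^*(C_2;\F_2)=\F_2[x^{\pm1}]$.

A filtered spectrum $\cdots\to X^{w+1}\to X^w\to\cdots$ has a spectral sequence with $\cE_1=\pi_*\gr X$. We call $w$ the \emph{weight}. The differential $D_r$ raises weight by $r$ and lowers the stem by one. A class of weight $w$ that is a boundary lifts to $\pi_*X^w$. We reserve $d_r$ for homotopy fixed point and Tate spectral sequences.

\subsection{Subgroups and representations}
Since $\mathrm{Gal}(\fk/\F_2)$ is torsion free, a finite subgroup $F\subseteq \G$ lies in the units of the division algebra $\mathrm{End}(\Gamma)[1/2]$. Its Sylow $2$-subgroup is normal with cyclic quotient, and is cyclic or generalized quaternion. If $F$ does not contain $Q_8$, then $F$ is cyclic, because the automorphism group of a cyclic $2$-group is a $2$-group. The group $Q_8$ occurs only when $h\equiv2\bmod4$ \cite{He}.

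From now on $G=C_{2^n}\subseteq\G$ has generator $\gamma$, and $n\geq1$ unless stated otherwise. We put
\[H_j=C_{2^j}\subseteq G,\qquad Q_j=H_j/H_{j-1},\qquad m_j=h/2^{j-1},\]
and abbreviate $G'=H_{n-1}$, $Q=Q_n$ and $m=m_n$. The sign representation of $G$ is $\sigma$, and $\rho=1+\sigma$ is the regular representation of $Q$. For $n\geq2$, $\lambda$ is the plane on which $\gamma$ acts by rotation through $\pi/2$. Two irreducible representations of dimension $2$ with the same kernel have the same image under $J$, since there is an equivariant map of odd degree between their spheres.

\subsection{Real orientations}\label{sec:real}
Let $H=H_j$ with $j\geq1$, and let $\gamma_j$ be a generator. We use the following results.

\smallskip
(a) \cite[\S\S5--6]{HHR}, \cite[\S1]{BHSZ}. The underlying homotopy of $\BP{H}=N_{C_2}^HBP_{\mathbb R}$ carries a $2$-typical formal group law $\mathcal F$ and a strict isomorphism $\psi\colon\mathcal F\to\gamma_j\mathcal F$. The $\gamma_j\mathcal F$-sum
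\[\psi(T)=T+\textstyle\sum_{i\geq1}t_i^HT^{2^i}\]
defines classes $t_i^H$ of degree $2(2^i-1)$, and their $H/C_2$-conjugates are polynomial generators. They refine to $C_2$-equivariant classes $\bar t_i^H$. Killing the orbits of all $\bar t_i^H$ gives $H\underline\Z$, and killing those with $i>m$ defines $\BP{H}\langle m\rangle$. The slices of $\BP H$ and of $\BP{H}\langle m\rangle$ are wedges of $H\underline\Z$ smashed with slice cells indexed by orbits of monomials. We have $\Phi^H\BP{H}\simeq H\F_2$ and $\pi_*\Phi^HH\underline\Z=\F_2[b]$ with $|b|=2$.

\smallskip
(b) \cite[Theorem 9.9]{HHR}, in its $2$-typical form. Let $P_{\geq t}$ be the slice cover. The spectral sequence of $w\mapsto\Phi^HP_{\geq|H|w}\BP H$ has $\cE_1=\F_2[b,f_1,f_2,\dots]$, where $f_i=\Phi^HN_{C_2}^H\bar t_i^H$ has weight and stem $2^i-1$. The class $b^{2^{i-1}}$ survives to $\cE_{2^i-1}$, and $D_{2^i-1}(b^{2^{i-1}})=f_i$.

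\smallskip
(c) \cite{HS}. The spectrum $E$ is Real oriented, so there are $H$-equivariant homotopy ring maps $\BP H\to E$.

\smallskip
(d) \cite[Theorem 3.4]{QZ}. There is a $G$-map $\BP G\langle m\rangle\to E$ sending $1$ to $1$.

\smallskip
Statement (d) is proved for the model of \cite{BHSZ}, and it applies to our $E$ by base change to $\fk$. Indeed, $\Gamma$ is unique up to isomorphism. Two subgroups $C_{2^n}$ are conjugate in the division algebra by the Skolem--Noether theorem. They are then conjugate by a unit, because the centralizer of the totally ramified field $\mathbb Q_2(\zeta_{2^n})$ contains a uniformizer. We use (d) only in Section~\ref{sec:ext}.

\section{The homomorphism $J$ and the Picard group}\label{sec:J}

The theorems follow from two propositions, which are proved in Sections~\ref{sec:kernel} and~\ref{sec:ext}.

\begin{prop}\label{prop:kernel}
The kernel of $\res\colon\Pic_G(E)\to\Pic_{G'}(E)$ is cyclic of order $2^{m+1}$, generated by $\sigma-1$.
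\end{prop}

\begin{prop}\label{prop:ext}
If $n\geq2$, then $2^{2m}(2-\lambda)\neq0$ in $\Pic_G(E)$.
\end{prop}

Let $z_n=2^m(\sigma-1)$ be the element of order $2$ in the kernel of $\res$.

\begin{lem}\label{lem:onto}
The map $J$ is surjective, it kills the regular representation of $G$, and $\Pic_G(E)$ has order $2^{n+1+m_1+\dots+m_n}$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:kernel}, $\Pic_{C_2}(E)$ is a finite $2$-group. The class $\bar v_h$ shows that $2^h-1$ times the regular representation of $C_2$ is zero in it. So the regular representation is zero. Taking transfers, the same holds for every $H_j$ with $j\geq1$.

Now induct on $n$. Every irreducible representation of $G'$ other than the sign representation extends to $G$, and the sign representation occurs once in the regular representation. Hence $\res\circ J$ is surjective. Proposition~\ref{prop:kernel} gives the remaining claims.
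\end{proof}

\begin{lem}\label{lem:two}
Let $y\in\Pic_G(E)$ and $a\geq m+1$. If $2^a\res(y)=0$, then $2^ay\in\{0,z_n\}$.
\end{lem}
\begin{proof}
Write $y=J(V)$. If $U$ is irreducible of dimension $2$, then $\sigma\otimes U$ has the same kernel as $U$. Therefore $J((\sigma-1)\otimes V)$ is a multiple of $\sigma-1$, and it is killed by $2^a$. It follows that
\[0=\tr(\res(2^ay))=2^aJ((1+\sigma)\otimes V)=2^{a+1}y.\]
So $2^ay$ is an element of order at most $2$ in the kernel of $\res$.
\end{proof}

For $n\geq 2$, the restriction of $\lambda$ to $G'$ is twice the sign representation, and $m_{n-1}=2m$. So $2^{2m}(2-\lambda)$ restricts to zero. Lemma~\ref{lem:two} and Proposition~\ref{prop:ext} now give
\begin{equation}\label{eq:relation}
2^{2m}(2-\lambda)=z_n.
\end{equation}

\begin{lem}\label{lem:period}
We have $2^{h+n}\cdot1=z_n$ in $\Pic_G(E)$. In particular, $1$ has order $2^{h+n+1}$.
\end{lem}
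\begin{proof}
For $n=1$ this follows from $\sigma=-1$. For $n\geq2$, apply the transfer to the relation $2^{h+n-1}\cdot1=z_{n-1}$. The left side becomes $2^{h+n-1}(1+\sigma)=2^{h+n}\cdot1$. The right side becomes $2^{2m}(\lambda-1-\sigma)=-2^{2m}(2-\lambda)$, which is $z_n$ by \eqref{eq:relation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $F=G$. We show by induction that $\Pic_G(E)$ is generated by $1$ and elements $y_2,\dots,y_n$ with $2^{m_j}y_j=0$. This suffices, because the resulting surjection from $\Z/2^{h+n+1}\oplus\bigoplus_{j=2}^n\Z/2^{m_j}$ is bijective by Lemma~\ref{lem:onto}.

The case $n=1$ is clear. For $n\geq2$, lift $y_2,\dots,y_{n-1}$ from $\Pic_{G'}(E)$. Since $m_j\geq m+1$ for $j<n$, Lemma~\ref{lem:two} gives $2^{m_j}y_j\in\{0,z_n\}$. In the second case, subtract $2^{h+n-m_j}\cdot1$ from $y_j$. Finally, put $y_n=\sigma-1+2^{h+n-m}\cdot 1$. By Lemma~\ref{lem:period}, these elements are killed by the required powers of $2$. Together with $1$, they generate by Proposition~\ref{prop:kernel}.

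In general $F=G\times C_r$, where now $n=0$ is allowed. The restriction $\Pic_F(E)\to\Pic_G(E)$ is onto, because representations of $G$ extend to $F$. To a module $M$ in its kernel, assign the character of $C_r$ on $\pi_0M\otimes_{E_0}\fk$. Suppose that this character is trivial. Choose a class in $\pi_0M^{hG}$ that restricts to a generator of $\pi_0M$, and average it over $C_r$. The result lies in $\pi_0M^{hF}$ and still restricts to a generator, so $M$ is trivial.

On the other hand, $C_r$ acts faithfully on $E_2\otimes_{E_0}\fk$. Hence the kernel is cyclic of order $r$, generated by $2^{h+n+1}\cdot1$ if $n\geq1$ and by $2\cdot 1$ if $n=0$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C4}]
The generators are $1$ and $y_2$ from the previous proof. The formulas for $\res$ and $\tr$ follow from $\res(\sigma)=1$ and $\tr(1)=1+\sigma$. The three listed representations lie in $\ker J$ by Lemma~\ref{lem:onto}, Proposition~\ref{prop:kernel} and \eqref{eq:relation}. They span a subgroup of index $2^{h+m+3}$, which is the order of the Picard group.
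\end{proof}

\section{The algebraic computations}\label{sec:alg}

For $1\leq j\leq n$, let
\[B_j=E_*/(2,\ gp-p:g\in H_j,\ p\in E_*),\]
and let $B_{j,w}$ be the image of $E_{2w}$. Thus $B_1=E_*/2$. We also put $B_{0,0}=E_0$. Fix a unit $u\in E_2$, and let $\W=W(\fk)$.

\begin{lem}\label{lem:fixed}
Write $t_i=t_i^{H_j}$ and $x_i=t_iu^{1-2^i}$, and let $\zeta$ be a primitive $2^j$-th root of unity.
\begin{enumerate}
\item We have $B_j=\fk[\![x_1,\dots,x_{m_j-1}]\!][u^{\pm1}]$, and $t_{m_j}$ is a unit in $B_j$.
\item There is an $H_j$-invariant ring map $\chi\colon E_0\to\W[\zeta]$ with $\chi(\gamma_ju/u)=\zeta^{\pm1}$.
\end{enumerate}
\end{lem}
\begin{proof}
The automorphism $\gamma_j$ makes $\Gamma$ a formal $\Z_2[\zeta]$-module of height $m_j$. The ring $E_0/(\gamma_jp-p)$ classifies deformations of $\Gamma$ to which $\gamma_j$ lifts. Lifts of endomorphisms are unique, so these are the deformations of the formal module. Here the $\Z_2[\zeta]$-algebra structure on the base is given by the action on the Lie algebra.

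By \cite[Proposition 4.2]{Dr}, this ring is $\W[\zeta][\![u_1,\dots,u_{m_j-1}]\!]$. For a uniformizer $\varpi$ of $\Z_2[\zeta]$, the series $[\varpi](T)$ modulo $(\varpi,u_1,\dots,u_{i-1})$ has leading term a unit times $u_iT^{2^i}$, where $u_{m_j}=1$. The element $\gamma_ju/u$ maps to $\zeta^{\pm1}$. This proves (2), and shows that $B_{j,0}=\fk[\![u_1,\dots,u_{m_j-1}]\!]$.

Over $B_j$, the isomorphism $\psi$ is the automorphism $[\zeta^{\pm1}]$. So the formal sum of the $t_iT^{2^i}$ is $[\zeta^{\pm1}-1](T)$. Thus $x_i$ is a unit multiple of $u_i$ modulo $(u_1,\dots,u_{i-1})$, which proves (1).
\end{proof}

\begin{lem}\label{lem:perm}
Let $j\geq2$, and write $p'=\gamma_jp$ for $p\in B_{j-1}$. Let $x_i$ be as in Lemma~\ref{lem:fixed} for $H_j$, and define $z$ by $u'=(1+z)u$.
\begin{enumerate}
\item We have $B_{j-1}=\fk[\![x_1,x_1',\dots,x_{m_j-1},x_{m_j-1}',z]\!][u^{\pm1}]$.
\item If $w$ is odd, then $\widehat H^*(Q_j;B_{j-1,w})=0$. The norm $p\mapsto pp'$ induces a $G$-equivariant ring isomorphism $B_j\to\bigoplus_w\widehat H^0(Q_j;B_{j-1,2w})$.
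\end{enumerate}
\end{lem}
\begin{proof}
The ring $B_{j,0}$ is the quotient of $B_{j-1,0}$ by $z$ and the elements $p'-p$. So the cotangent space of $B_{j-1,0}$ is spanned by $z$, the $x_i$ and the image of $\gamma_j-1$. Since $(\gamma_j-1)^2=0$, it is spanned by $z$, the $x_i$ and their conjugates. But $z'=z/(1+z)$ agrees with $z$ in the cotangent space. We have found $2m_j-1$ generators, which is the dimension of $B_{j-1,0}$ by Lemma~\ref{lem:fixed}. This proves (1).

Put $y=1+z$, so that $y'=y^{-1}$. The ring $\fk[\![z]\!]$ is free over its invariants $\fk[\![y+y^{-1}]\!]$ on $1$ and $y$. Hence $\fk[\![z]\!]u$ is an induced module, with basis $u,u'$, and $\widehat H^0(Q_j;\fk[\![z]\!])=\fk$. The element $uu'$ is an invariant unit. The monomials in the $x_i$ and $x_i'$ are freely permuted, except for the monomials in the $x_ix_i'$. Therefore
\[\widehat H^0(Q_j;B_{j-1})=\fk[\![x_1x_1',\dots,x_{m_j-1}x_{m_j-1}']\!][(uu')^{\pm1}].\]
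The norm is additive modulo transfers, kills $z$, takes the same value on $p$ and $p'$, and is bijective on $\fk$. This proves (2).
\end{proof}

Suppose that $f\in E_{2^jw}$ is $H_j$-invariant modulo $2$. Reducing modulo $2$ and passing successively to Tate cohomology gives a class $[f]\in B_{j,w}$. By construction,
\begin{equation}\label{eq:normclass}
\Big[\prod_{g\in H_j/C_2}gp\Big]=p\qquad\text{for }p\in E_{2w}.
\end{equation}
The next lemma is all we need to know about algebraic Picard groups. Its first step is in the spirit of Fossum--Griffith \cite{FG}.

\begin{lem}\label{lem:H1}
Let $n\geq2$, and let $f\in E_0^{G'}$ satisfy $f\cdot\gamma f=1$. Then $[f]=v'/v$ for some unit $v\in B_{n-1,0}$.
\end{lem}
\begin{proof}
Write $B=B_{n-1,0}$, $\varphi=[f]$ and $y=1+z$. Form $\widetilde B=B[\![u-1]\!]$ with $u'=yu$. This is a power series ring over $\fk$ on the variables $x_i,x_i',u-1,u'-1$, which $Q$ permutes freely.

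We first show that $\varphi=v'/v$ for a unit $v\in\widetilde B$. Since $\varphi\varphi'=1$, we can write $\varphi=1+a$, where $a$ has no constant term and $a+a'=aa'$. Let $a_d$ be the lowest homogeneous part of $a$. Then $a_d$ is invariant and $a_d^2$ is a transfer. The ring $\widehat H^0$ of a polynomial ring with freely permuted variables is polynomial, hence reduced. So $a_d=e+e'$ with $e$ of degree $d$. Multiplying $\varphi$ by $(1+e)/(1+e')$ increases $d$, and iterating proves the claim.

Next let $\nu=uu'$. Then $\widetilde B=B[\![\nu-1]\!]\oplus uB[\![\nu-1]\!]$, and both summands are stable under $Q$. Both components of $v$ satisfy the equation $v'=\varphi v$, and one of them is a unit. Setting $\nu=1$, we find that $\varphi$ or $\varphi/y$ has the form $v'/v$ with $v\in B^\times$.

Finally, take $\chi$ as in Lemma~\ref{lem:fixed}(2) for $j=n$. Modulo $2$ it kills transfers. It therefore induces an invariant ring map $\bar\chi\colon B\to\W[\zeta]/2$ with $\bar\chi[p]=\chi(p)$ for $p\in E_0^{G'}$. We have $\chi(f)=\pm1$, so $\bar\chi(\varphi)=1$, and also $\bar\chi(v'/v)=1$. By \eqref{eq:normclass}, $\bar\chi(y)$ is the class of $\zeta^{\pm2^{n-2}}=\pm\sqrt{-1}$, which is not $1$ modulo $2$. This excludes the second case.
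\end{proof}

\section{The iterated Tate spectral sequences}\label{sec:tate}

\subsection{The integers}
Let $\Theta=\tau_{\geq0}H\Z^{tC_2}$, with its residual action of $C_4/C_2\cong C_2$. We have $\pi_*\Theta=\F_2[b]$. The following is standard.

\begin{lem}\label{lem:theta}
The class $b$ lifts to $\pi_2\Theta^{hC_2}$. In the Tate spectral sequence of $\Theta$, the class $x^2$ is a permanent cycle and $d_3(x)=bx^4$. Hence $\pi_*\Theta^{tC_2}=\F_2[x^{\pm2}]$, and the unit $H\Z\to\Theta$ is an equivalence on Tate constructions.
\end{lem}
\begin{proof}
By \eqref{eq:orbit}, the homotopy fixed point spectral sequence of $H\Z^{tC_2}$ converges from $\F_2[b^{\pm1},x]$ to $\widehat H^{-*}(C_4;\Z)$. The class $b$ survives, being the restriction of a periodicity class. The class $x^2$ survives because it comes from $H\Z^{hC_2}$. Since $\widehat H^1(C_4;\Z)=0$, there is a differential $d_{2k+1}(x)=b^kx^{2k+2}$ for some $k$. This leaves a group of order $2^{k+1}$ in stem $0$, so $k=1$. The statements for $\Theta$ follow by naturality.
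\end{proof}

\subsection{The construction}

\begin{defn}
For a Borel $G$-spectrum $M$ and $1\leq j\leq n$, define filtered spectra by
\[Y_0^wM=\tau_{\geq w}M,\qquad Z_j^wM=(Y_{j-1}^{2w}M)^{tQ_j},\qquad Y_j^wM=\tau_{\geq w}Z_j^wM.\]
\end{defn}

Both $Y_jM$ and $Z_jM$ carry an action of $G/H_j$. Their underlying filtered spectra depend only on the action of $H_j$ on $M$. The functors $Y_j$ and $Z_j$ are lax symmetric monoidal. The filtrations are complete, since $Y_j^wM$ is $w$-connective. If $V$ is a virtual representation of $G/H_{j-1}$ of dimension zero, then
\begin{equation}\label{eq:twist}
Y_{j-1}(S^V\wedge M)\simeq S^V\wedge Y_{j-1}M,\qquad Z_j(S^V\wedge M)\simeq S^{V^{H_j}}\wedge Z_jM.
\end{equation}

For a genuine spectrum $M$, the spectrum $\Phi^{H_j}P_{\geq t}M$ is $\lceil t/2^j\rceil$-connective. So the canonical maps $\Phi^{H_j}\to(\Phi^{H_{j-1}})^{tQ_j}$ inductively give natural maps
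\begin{equation}\label{eq:compare}
\Phi^{H_j}P_{\geq2^jw}M\to Y_j^wM.
\end{equation}
By Lemma~\ref{lem:theta} and induction, $Y_j^0H\Z\simeq\Theta$ for $j\geq1$. For $M=H\underline\Z$ and $w=0$, the map \eqref{eq:compare} sends $b$ to $b$ and is an equivalence.

\subsection{The spectral sequences for $E$}

\begin{prop}\label{prop:ss}
Let $1\leq j\leq n$, and write $t_i=t_i^{H_j}$.
\begin{enumerate}
\item We have $\pi_*\gr Z_jE=B_j[b^{\pm1}]$. Here $B_{j,w}$ has weight and stem $w$, and $b$ has weight $0$ and stem $2$. Every element of $B_{j,w}$ lifts to $\pi_wZ_j^wE$.
\item For $1\leq i\leq m_j$ and $2^{i-1}\leq r\leq2^i-1$, we have
\[\cE_r=B_j/(t_1,\dots,t_{i-1})[b^{\pm2^{i-1}}],\qquad D_{2^i-1}(b^{2^{i-1}})=t_i.\]
For $r\geq2^{m_j}$, we have $\cE_r=0$.
\item We have $\gr^wY_jE\simeq\tau_{\geq w}\gr^wZ_jE$, so that $\pi_*\gr Y_jE=B_j[b]$. Moreover, $\gr^0Y_jE\simeq Y_j^0(HE_0)$. In particular, $\gr Y_jE$ is equivariantly an algebra over $\Theta$.
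\end{enumerate}
\end{prop}
\begin{proof}
We induct on $j$.

(1) For $j=1$, the group $C_2$ acts on $E_{2w}$ by $(-1)^w$, which gives the description of $\pi_*\gr Z_1E$. The classes $t_i$ lift, by the Real orientation. Squares lift because they are norms. By Lemma~\ref{lem:fixed}, squares and $t_1,\dots,t_h$ generate the ring $B_1$, since the unit $t_h$ has odd weight.

Let $j\geq2$. The Tate spectral sequence of $\gr^wY_{j-1}E$ begins with $\widehat H^*(Q_j;B_{j-1,w})[b]$. By Lemma~\ref{lem:perm}, it vanishes for odd $w$. Thus $\gr^wZ_jE\simeq(\gr^{2w}Y_{j-1}E)^{tQ_j}$, and the spectral sequences for these begin with $B_j[b,x^{\pm1}]$.

An element $p\in B_{j-1,w}$ lifts to $\pi_wY_{j-1}^wE$. The norm of a lift is an equivariant map $S^{w\rho_{Q_j}}\to Y_{j-1}^{2w}E$. It gives a class in $\pi_wZ_j^wE$ detected by $pp'x^w$. We identify $B_{j,w}$ with this group of permanent cycles. By Lemma~\ref{lem:theta}, $d_3(x)=bx^4$ and $x^2$ is a permanent cycle. So the fourth page is $B_j[x^{\pm2}]$, concentrated in the bottom row in each weight. The new class $b$ is $x^{-2}$. This proves (1), and also shows that $\gr^0Z_jE\simeq Z_j^0(HE_0)$.

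(2) Compose \eqref{eq:compare} for $\BP{H_j}$ with the orientation. This maps the spectral sequence of Section~\ref{sec:real}(b) to ours. In weight zero the map factors through $\Theta$, so it preserves the powers of $b$. The class $f_i$ comes from an equivariant map out of a representation sphere, whose underlying class is $\pm\prod_{g\in H_j/C_2}gt_i$. So $f_i$ maps to $t_i$, by \eqref{eq:normclass}. This gives the differentials. By Lemma~\ref{lem:fixed}, $t_1,\dots,t_{m_j-1}$ is a regular sequence and $t_{m_j}$ is a unit. The description of the pages follows.

(3) By (1), the map $\pi_wZ_j^wE\to\pi_w\gr^wZ_jE$ is onto. It therefore suffices to show that $\pi_wZ_j^{w+1}E=0$. The spectral sequence of $Z_j^{w+1}E$ converges strongly, because the filtration is complete and the groups of cycles stabilize.

An infinite cycle in stem $w$ has the form $cb^{-a}$, where $a\geq1$ and $c\in B_{j,w+2a}$. Let $2^{i-1}$ be the largest power of $2$ dividing $a$. If $i\leq m_j$, then (2) forces $c\in(t_1,\dots,t_{i-1})$, so the class is a boundary of length less than $2^{i-1}$. If $i>m_j$, it is a boundary of length less than $2^{m_j}$. In both cases the length is less than $a$, so the source of the differential has weight greater than $w$. Hence the class is also a boundary in the spectral sequence of $Z_j^{w+1}E$.
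\end{proof}

\section{The kernel of restriction}\label{sec:kernel}

We first give a criterion for an invertible module to be trivial.

\begin{lem}\label{lem:lift}
Let $M\in\Pic_G(E)$ be trivial on $H_{j-1}$, so that $P=\pi_0\gr^0Y_{j-1}M$ is free of rank one over $B_{j-1,0}$. Suppose that there is a class in $\pi_0(Z_j^0M)^{h(G/H_j)}$ whose image in $\widehat H^0(Q_j;P)$ is represented by a generator of $P$. Then $M$ is trivial.
\end{lem}
\begin{proof}
By \eqref{eq:orbit}, the class lies in $\pi_0(Y_{j-1}^0M)^{t(G/H_{j-1})}$. The homotopy orbits of $Y_{j-1}^0M$ are connective, so it lifts to a class $\alpha\in\pi_0(Y_{j-1}^0M)^{h(G/H_{j-1})}$. The image of $\alpha$ in $P$ differs from a generator by a transfer. Transfers vanish modulo the maximal ideal, so this image is a generator.

If $j=1$, then $\alpha$ defines an equivariant equivalence $E\to M$. If $j>1$, the image of $\alpha$ in $\pi_0(Z_{j-1}^0M)^{h(G/H_{j-1})}$ satisfies the hypothesis for $j-1$, and we conclude by induction.
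\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $M$ be trivial on $G'$. After forgetting the action of $Q$, the module $Y_{n-1}M$ is free of rank one over $Y_{n-1}E$.

\emph{Step 1: an invariant generator.} The trivialization gives a $G'$-invariant generator $\iota$ of $\pi_0M$. We have $\gamma\iota=f\iota$, where $f\in E_0^{G'}$ and $f\cdot\gamma f=1$. If $n=1$, then $f=\pm1$. After smashing $M$ with $S^{\sigma-1}$ if necessary, $\iota$ is invariant. If $n\geq2$, then $\gamma$ acts on the corresponding generator of $\pi_0\gr^0Y_{n-1}M$ by $[f]$. By Lemma~\ref{lem:H1}, we can rescale this generator to an invariant one, which we again call $\iota$.

\emph{Step 2: the first page.} We claim that $\pi_*\gr Z_nM$ is free over $B_n[b^{\pm1}]$ on a class represented by $\iota$ or $x\iota$. This is clear for $n=1$.

For $n\geq2$, the Tate spectral sequence of $\gr Y_{n-1}M$ begins with the free module $B_n[b,x^{\pm1}]\iota$. For degree reasons, $d_2=0$ and $d_3(\iota)=cbx^3\iota$ with $c\in B_{n,0}$. Then
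\[0=d_3d_3(\iota)=(c+c^2)b^2x^6\iota.\]
Since $B_{n,0}$ is a domain, $c$ is $0$ or $1$. So $\iota$ or $x\iota$ is a $d_3$-cycle. The fourth page is concentrated in the bottom row and is free on this cycle, which proves the claim.

\emph{Step 3: the differentials.} Write $\cE_r$ and $\cE_r(M)$ for the spectral sequences of $Z_nE$ and $Z_nM$, and put $t_i=t_i^G$. Suppose that $\cE_r(M)$ is free over $\cE_r$ on a class $\iota_r=x^k\iota$ of weight zero, and that $2^{i-1}\leq r\leq2^i-1$ with $i\leq m$.

For degree reasons, $D_r(\iota_r)$ can be nonzero only if $r$ is odd and $b^{-(r+1)/2}$ lies in $\cE_r$. By Proposition~\ref{prop:ss}(2), this forces $r=2^i-1$. In that case $D_r(\iota_r)=cb^{-2^{i-1}}\iota_r$ for some $c\in B_n/(t_1,\dots,t_{i-1})$, and
\[0=D_rD_r(\iota_r)=(ct_i+c^2)b^{-2^i}\iota_r.\]
The ring $B_n/(t_1,\dots,t_{i-1})$ is a domain by Lemma~\ref{lem:fixed}. Hence $c=0$ or $c=t_i$, and accordingly $\iota_r$ or $b^{2^{i-1}}\iota_r$ is a cycle. Call this cycle $\iota_{r+1}$. The next page is free on it.

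For $r=2^m-1$, the cycle $\iota_{r+1}$ is a boundary, because $t_m$ is a unit. It therefore lifts to $\pi_\delta Z_n^0M$, where $\delta$ is its stem. By \eqref{eq:twist}, $Z_n(S^{\delta(\sigma-1)}\wedge M)\simeq\Sigma^{-\delta}Z_nM$. Lemma~\ref{lem:lift} now shows that $S^{\delta(\sigma-1)}\wedge M$ is trivial. So $\sigma-1$ generates the kernel.

\emph{Step 4: the order.} By \eqref{eq:twist} and Lemma~\ref{lem:lift}, $S^{a(\sigma-1)}\wedge E$ is trivial if and only if some unit of $\pi_*\gr^0Z_nE$ in stem $a$ lifts to $\pi_aZ_n^0E$. Such a unit has the form $cb^{a/2}$ with $c\in B_{n,0}^\times$. By Proposition~\ref{prop:ss}, it lifts if and only if $2^m$ divides $a/2$.
\end{proof}

\section{The extension problem}\label{sec:ext}

Throughout this section $n\geq2$. We prove Proposition~\ref{prop:ext} by constructing a periodicity class in a connective theory. Let
\[R=\Phi^{G'}\MU G,\qquad X=\Phi^{G'}\BP G\langle m\rangle.\]
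We regard $R$ as an $E_\infty$-ring with an action of $Q$, and $X$ as a Borel equivariant $R$-module. Put
\[\ell=2^{2m+1},\qquad q=2^{m+1}-2,\qquad s=\ell-2-2q=2(2^m-1)^2.\]

\subsection{The Postnikov section}
The algebra in the next lemma is studied in \cite[\S6]{BHLSZ}, and its dimension is computed in \cite[Corollary 3.8]{CH}. We include a proof.

\begin{lem}\label{lem:A}
The graded group $A=\pi_{<\ell}X$ is a quotient ring of $\pi_*R$. It is a Poincar\'e duality algebra over $\F_2$ with top degree $s$ and odd total dimension.
\end{lem}
\begin{proof}
Let $S=\F_2[t_i,\gamma t_i:1\leq i\leq m]$ be the quotient of $\pi_*^e\BP G\langle m\rangle$ by $2$ and the elements $\gamma^2p-p$. Here $t_i=t_i^G$ is given degree $2^i-1$. As in \eqref{eq:normclass}, the norm identifies $S$ with the ring spanned modulo $2$ by the $G'$-invariant monomials. So the spectral sequence of the $G'$-geometric fixed points of the slice tower has $\cE_1=S[b]$, and $S$ consists of classes coming from $\pi_*R$. By Section~\ref{sec:real}(b) for $G'$, we have $D_{2^i-1}(b^{2^{i-1}})=t_i^{G'}$.

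We claim that $t_1^{G'},\dots,t_{2m}^{G'}$ is a regular sequence in $S$. It suffices to show that their only common zero over a field is the origin. At such a point, $\gamma\psi\circ\psi\equiv T$ modulo $T^\ell$. A power of this automorphism is $[-1]_{\mathcal F}$, so $[2]_{\mathcal F}(T)\equiv0$ modulo $T^\ell$. Hence $\mathcal F$ and $\gamma\mathcal F$ are additive modulo terms of degree $\ell$. Modulo $T^\ell$, the series $\psi$ and $\gamma\psi$ are then the polynomials
\[T+\sum_{i\leq m}t_iT^{2^i}\qquad\text{and}\qquad T+\sum_{i\leq m}(\gamma t_i)T^{2^i}.\]
Their composite has degree less than $\ell$, so it equals $T$. Thus all $t_i$ and $\gamma t_i$ vanish.

The quotient $A=S/(t_1^{G'},\dots,t_{2m}^{G'})$ is therefore an Artinian complete intersection. Its top degree and its dimension are
\[\sum_{i=1}^{2m}(2^i-1)-2\sum_{i=1}^m(2^i-1)=s\qquad\text{and}\qquad\prod_{i=1}^{2m}(2^i-1)\Big/\prod_{i=1}^m(2^i-1)^2.\]
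We have $\cE_{2^{2m}}=A[b^{\ell/2}]$. Since $s\leq\ell-2$, no later differential affects the stems below $\ell$.
\end{proof}

\begin{lem}\label{lem:norm}
The generator of $A_s$ is the image of $p\cdot\gamma p$ for some $p\in\pi_{s/2}R$.
\end{lem}
\begin{proof}
By duality, $A_{s/2}$ has odd dimension. The form $(p_1,p_2)\mapsto p_1\cdot\gamma p_2\in A_s=\F_2$ on $A_{s/2}$ is nondegenerate. It is symmetric, because $\gamma$ acts trivially on $A_s$. A nondegenerate form on a space of odd dimension is not alternating.
\end{proof}

Let $L=\tau_{\geq\ell}X$ and $K=\tau_{<\ell}X$. We have a cofiber sequence $L\to X\to K$ of equivariant $R$-modules, and $\tau_{\geq s}K\simeq\Sigma^sH\F_2$.

\subsection{The Tate constructions}
Use Quillen's splitting to regard $\bar t_1,\dots,\bar t_m$ as classes for $\MU G$. Let $\mathbf C$ be the $\MU G$-module obtained by killing their orbits, and let $C=\Phi^{G'}\mathbf C$. Then $C$ is the smash product over $R$ of the norms of cones on $m$ classes, of degrees $2^i-1$. So $C$ has finitely many cells, in dimensions $0$ through $2q$, and there are equivariant bottom and top cell maps
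\[R\to C\to\Sigma^{q\rho}R.\]

By Section~\ref{sec:real}(a), $X\wedge_RC\simeq\Theta$. The spectrum $L\wedge_RC$ is $\ell$-connective, and $K\wedge_RC$ has no homotopy above degree $s+2q=\ell-2$. Therefore
\begin{equation}\label{eq:trunc}
L\wedge_RC\simeq\tau_{\geq\ell}\Theta\simeq\Sigma^\ell\Theta,\qquad K\wedge_RC\simeq\tau_{<\ell}\Theta.
\end{equation}

\begin{lem}\label{lem:split}
For every Borel equivariant $R$-module $T$,
\[(T\wedge_RC)^{tQ}\simeq\bigvee_{k=0}^{2^m-1}\Sigma^{2k}T^{tQ}.\]
The bottom cell map is the inclusion of the first summand, and the top cell map is the projection onto the last.
\end{lem}
\begin{proof}
Recall that $\Phi^G\MU G=MO$. For an $\MU G$-module $\mathbf N$, there is a natural map
\[T^{tQ}\wedge_{MO}\Phi^G\mathbf N\to(T\wedge_R\Phi^{G'}\mathbf N)^{tQ}.\]
It is an equivalence for $\mathbf N=G/H_+\wedge\MU G$, since both sides vanish when $H\neq G$. Hence it is an equivalence for the finite module $\mathbf C$. Now $\Phi^G\mathbf C$ is the smash product over $MO$ of the cones on $f_1,\dots,f_m$. These classes are zero, because they come from $\Phi^G\BP G\simeq H\F_2$. So the $i$-th cone is $MO\vee\Sigma^{2^i}MO$.
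\end{proof}

\begin{lem}\label{lem:delta}
There is an integer $\delta$ such that $\pi_kL^{tQ}$ is $\F_2$ for $k\equiv\delta\bmod2^{m+1}$ and zero otherwise. The map $L^{tQ}\to(\Sigma^\ell H\F_2)^{tQ}$ induced by the bottom Postnikov section is injective on homotopy groups. The same statements hold for $X^{tQ}\to H\F_2^{tQ}$, with $0$ in place of $\delta$.
\end{lem}
\begin{proof}
By \eqref{eq:trunc} and Lemma~\ref{lem:theta}, the homotopy of $(L\wedge_RC)^{tQ}$ is $\F_2$ in each even degree and zero in odd degrees. It is detected on the bottom Postnikov section. By Lemma~\ref{lem:split}, $L^{tQ}$ is therefore even, and has exactly one nonzero class among any $2^m$ consecutive even degrees. Its homotopy also injects into that of $(L\wedge_RC)^{tQ}$. The argument for $X$ is the same, and the unit gives a nonzero class in degree $0$.
\end{proof}

\begin{lem}\label{lem:nonzero}
We have $\delta\not\equiv0\bmod2^{m+1}$.
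\end{lem}
\begin{proof}
Consider the composite
\[\partial\colon(\tau_{\geq s}K)^{tQ}\to K^{tQ}\to\Sigma L^{tQ}.\]
We first show that $\partial$ is surjective on homotopy groups. By Lemma~\ref{lem:theta}, the homotopy of $(\tau_{\geq\ell-2}\Theta)^{tQ}$ is detected on the bottom Postnikov section. So the map $(\tau_{\geq\ell}\Theta)^{tQ}\to(\tau_{\geq\ell-2}\Theta)^{tQ}$ is zero on homotopy groups. By \eqref{eq:trunc} and Lemma~\ref{lem:split}, both maps in
\[\big(\tau_{\geq\ell-2}(K\wedge_RC)\big)^{tQ}\to\Sigma(L\wedge_RC)^{tQ}\to\Sigma(\Sigma^{q\rho}L)^{tQ}\]
are then surjective on homotopy groups. The top cell map takes $\tau_{\geq\ell-2}(K\wedge_RC)$ to $\tau_{\geq\ell-2}\Sigma^{q\rho}K=\Sigma^{q\rho}\tau_{\geq s}K$. By naturality, the displayed composite factors through $\Sigma^q\partial$. So $\partial$ is surjective, and in particular it is nonzero on $\pi_{\delta+1}$.

Next we show that $\partial$ is zero on $\pi_k$ for $k\equiv s/2\bmod2^{m+1}$. Take $p$ as in Lemma~\ref{lem:norm}. Multiplication by the norm of $p$ is an equivariant map $\Sigma^{(s/2)\rho}X\to X$. Its composite with $X\to K$ factors through a map
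\[\Sigma^{(s/2)\rho}X\to\tau_{\geq s}K,\]
which is an isomorphism on $\pi_s$. This map is therefore the bottom Postnikov section of its source. By Lemma~\ref{lem:delta}, it induces a bijection on $\pi_k$ of Tate constructions for the stated $k$. Thus the classes in $\pi_k(\tau_{\geq s}K)^{tQ}$ map to classes of $K^{tQ}$ that come from $X^{tQ}$, and $\partial$ kills them.

It follows that $\delta+1\not\equiv s/2\bmod2^{m+1}$. But $s/2=(2^m-1)^2\equiv1\bmod2^{m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Let $a=\ell-\delta$ and $U=\ell+a(\sigma-1)$. Then $U$ has dimension $\ell$ and $U^Q$ has dimension $\delta$, so $\pi_\delta L^{tQ}=\pi_0(S^{-U}\wedge L)^{tQ}$. Since $S^{-U}\wedge L$ is connective, the nonzero class in this group lifts to an equivariant map $S^U\to L$. By Lemma~\ref{lem:delta}, its underlying class generates $\pi_\ell L$. So it maps to $b^{\ell/2}\in\pi_\ell\Theta$.

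The map of Section~\ref{sec:real}(d) and the comparison \eqref{eq:compare} give an equivariant map $X\to Z_{n-1}^0E$. The composite $\BP G\langle m\rangle\to\tau_{\geq0}E\to HE_0$ factors through $H\Z$, so the induced map $X\to\gr^0Z_{n-1}E$ factors through $\Theta$. We obtain an equivariant map $S^U\to Z_{n-1}^0E$ whose underlying class is detected by the unit $b^{\ell/2}$.

Now let $V=2^{2m}(2-\lambda)+a(\sigma-1)$. This is a virtual representation of $G/H_{n-2}$ of dimension zero, with $V^{G'}=U$. By \eqref{eq:twist}, our map is a class in $\pi_0\big(Z_{n-1}^0(S^{-V}\wedge E)\big)^{hQ}$. It satisfies the hypothesis of Lemma~\ref{lem:lift} for $j=n-1$. Hence $J(V)=0$, that is,
\[2^{2m}(2-\lambda)=-a(\sigma-1).\]
By Lemma~\ref{lem:nonzero}, $2^{m+1}$ does not divide $a$. So the right side is nonzero by Proposition~\ref{prop:kernel}.
\end{proof}

\end{document}
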